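\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Thmint}{Theorem}
\newtheorem{Corint}[Thmint]{Corollary}
\renewcommand{\theThmint}{\Alph{Thmint}}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Prob}[Thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Cr}{{\rm C}^\ast_r}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\title[Cantor systems of hyperbolic groups]{Amenable minimal Cantor systems of hyperbolic groups with prescribed $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B05, Secondary 46L80, 20F67}
\keywords{Kirchberg algebras; amenable actions; hyperbolic groups; Cantor systems.}
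\begin{document}
\begin{abstract}
We ask which Kirchberg algebras are crossed products of amenable minimal free Cantor systems of a given non-elementary torsion-free hyperbolic group.
For every such group, we show that the class of the unit in the $K$-theory of the reduced group algebra can be replaced by any pointed countable abelian group, and that any countable free abelian group can be added to $K_1$.
This contains Suzuki's realization theorem for free groups.
For the fundamental group of a closed oriented negatively curved $d$-manifold, we determine the exact range. It consists of the $K$-theories of the continua of dimension at most $d$ over the manifold that satisfy one condition on first cohomology.
Explicit criteria follow for surfaces and homology spheres.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}
This paper concerns actions of a fixed group on the Cantor set, or Cantor systems.
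Let $\Gamma$ be a non-elementary hyperbolic group.
The crossed product of an amenable minimal free Cantor $\Gamma$-system is a Kirchberg algebra in the UCT class \cite[Theorems B and C]{GGKN}.
By the Kirchberg--Phillips theorem \cite{Phi}, it is determined by the triple $(K_0,[1]_0,K_1)$, which we call the $K$-theory of the system.
To know which algebras $\Gamma$ produces, one must therefore find the range of this triple.

Such systems exist for all exact non-amenable groups by R\o rdam and Sierakowski \cite{RS}.
For the free group $\mathbb F_n$, Elliott and Sierakowski \cite{ES} found one with $K_0=0$.
Suzuki \cite[Theorem 4.5]{Su1} realized, by amenable minimal Cantor $\mathbb F_n$-systems, the triples
\[\bigl(G\oplus\Lambda,\ 0\oplus[k/(n-1)],\ \Z^{\oplus\infty}\bigr).\]
Here $\Z^{\oplus\infty}\subset G\subset\mathbb Q^{\oplus\infty}$, the quotient $G/\Z^{\oplus\infty}$ is infinite, and $\Lambda\subset\mathbb Q/\Z$ is determined by this quotient and $n$.
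He deduced a similar result for virtually free groups, and Korchagin \cite{Kor} computed further diagonal actions.

For one-ended groups, the $K$-theory of boundary actions is understood \cite{EM,GK}.
Recently Curda, Hua and Slutsky \cite{CHS} realized $\mathcal O_\infty$ by actions of acyclic hyperbolic groups on the Hilbert cube.
To our knowledge, the range for Cantor systems has not been determined for any one-ended hyperbolic group.

Our first aim is to extend Suzuki's theorem to all torsion-free hyperbolic groups, with no restriction on the prescribed part of $(K_0,[1]_0)$.
Our second aim is to find the exact range for the groups of closed negatively curved manifolds.
There $K_1$ need not be free, and all the higher homology groups of the system come into play.

\subsection{Main results}
Put $\wt K_0(\Gamma):=K_0(\Cr(\Gamma))/\Z[1]_0$.

\begin{Thmint}[Theorem \ref{Thm:hyp}]\label{A}
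Let $\Gamma$ be a non-elementary torsion-free hyperbolic group.
Let $G$ be a countable abelian group, $u\in G$, and $0\le r\le\infty$.
Then $\Gamma$ has an amenable minimal free Cantor system with $K$-theory
\[\bigl(G\oplus\wt K_0(\Gamma),\ u\oplus0,\ K_1(\Cr(\Gamma))\oplus\Z^{\oplus r}\bigr).\]
\end{Thmint}

For $\mathbb F_n$ this gives every triple $(G,u,\Z^{\oplus(n+r)})$, and so contains Suzuki's theorem. The Pimsner--Voiculescu sequence \cite{PV} allows no others.
For acyclic $\Gamma$ it gives every unital Kirchberg algebra in the UCT class with free $K_1$, in particular all Cuntz algebras.

Now let $M$ be a closed oriented smooth aspherical manifold of dimension $d\ge2$ with hyperbolic fundamental group $\Gamma$.
Let $P$ be a continuum, that is, a connected compact metrizable space.
A map $f\colon P\to M$ is \emph{admissible} if every lift of $f$ to a connected finite covering of $M$ is injective on $H^1(\,\cdot\,;\Z)$.
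This holds, for instance, if $P$ is a finite complex and $f$ is surjective on $\pi_1$.

Let $T_P$ be the total space of $f^*TM$. Let $\beta\in K^0(T_M)$ be the Bott element supported over a coordinate ball, and put
\[\mathbf K(P,f):=\bigl(K^0(T_P),\ f^*\beta,\ K^1(T_P)\bigr).\]
If $M$ is spin$^c$, then $K^i(T_P)\cong K^{i-d}(P)$.

\begin{Thmint}[Theorem \ref{Thm:range}]\label{B}
The $K$-theories of the amenable minimal free Cantor $\Gamma$-systems are exactly the triples $\mathbf K(P,f)$, where $P$ is a continuum of dimension at most $d$ and $f\colon P\to M$ is admissible.
Given $(P,f)$, the system $X$ can be chosen so that moreover
$H_k(\Gamma;C(X,\Z))\cong H^{d-k}(P;\Z)$ for all $k$.
\end{Thmint}

Thus the dynamics imposes no constraint beyond dimension, connectedness and admissibility.
In the corollaries, $A$ is a unital Kirchberg algebra in the UCT class.
We call it \emph{realizable} if it is the crossed product of an amenable minimal free Cantor $\Gamma$-system.

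\begin{Corint}[Section \ref{ss:expl}]\label{C}
Let $M$ and $\Gamma$ be as in Theorem \ref{B}.
\begin{enumerate}[\upshape(1)]
\item In Theorem \ref{A}, the group $\Z^{\oplus r}$ can be replaced by any countable abelian group if $d\ge3$, and by any torsion-free one if $d=2$.
\item Suppose that $[1]_0$ generates an infinite cyclic direct summand of $K_0(A)$. Then $A$ is realizable if and only if there is a unit-preserving split injection $K_*(\Cr(\Gamma))\to K_*(A)$ and, when $d=2$, the group $K_1(A)$ is torsion-free.
\item Suppose that $M$ is an integral homology sphere. Then $A$ is realizable if and only if there is a surjection $K_d(A)\to\Z$ which, for even $d$, annihilates $[1]_0$.
\end{enumerate}
\end{Corint}

For example, the group of a hyperbolic homology $3$-sphere realizes exactly those $A$ for which $\Z$ is a direct summand of $K_1(A)$.

\begin{Corint}[Section \ref{ss:expl}]\label{D}
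Let $M$ be the closed oriented surface of genus $g\ge2$.
\begin{enumerate}[\upshape(1)]
\item $A$ is Morita equivalent to a realizable algebra if and only if $\Z$ is a direct summand of $K_0(A)$, and $K_1(A)$ is a torsion-free group which has infinite rank or contains $\Z^{2g}$ as a pure subgroup.
\item If $K_1(A)$ is finitely generated, then $A$ is realizable if and only if $K_1(A)$ is free of rank at least $2g$ and some surjection $K_0(A)\to\Z$ annihilates $[1]_0$.
\end{enumerate}
\end{Corint}

For a general torsion-free hyperbolic group, we obtain only the part of the range given by Theorem \ref{A}; see Problem \ref{Prob}.

Theorem \ref{A} is proved by splitting attracting fixed points, in the manner of Denjoy. Each splitting imposes one chosen relation on the zeroth homology.
The starting point is a pinched Gromov boundary, of the kind used by Suzuki in \cite[Section 4]{Su2}.
For Theorem \ref{B} we imitate principal $K(\Z,n)$-bundles by minimal Cantor extensions. The error is a free group in top degree, which is removed afterwards.
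Minimality comes from prescribing patterns at markers, as in Toeplitz-type constructions (cf.\ \cite{LW}).
Killing relative classes one at a time follows the usual method of homological localization \cite{Bou}.

\section{Preliminaries}
From now on, $\Gamma$ is a non-elementary torsion-free hyperbolic group.
For amenable actions we refer to \cite{BO}.

\subsection{Extensions}
A \emph{$\Gamma$-space} is a compact metrizable space with a $\Gamma$-action. An \emph{extension} is an equivariant continuous surjection.
Amenability and freeness pass to extensions, and minimality passes to projective limits.

An extension $X\to W$ is \emph{irreducible} if every nonempty open subset of $X$ contains the preimage of a nonempty open subset of $W$.
A $\Gamma$-space is \emph{extremely proximal} if every proper closed subset can be moved into every nonempty open subset.
Minimality and extreme proximality pass to quotients and to irreducible extensions.

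\subsection{Suspensions and $K$-theory}
Fix a connected oriented smooth aspherical manifold $M$ without boundary, with $\pi_1(M)=\Gamma$, and put $d:=\dim M$.
In Sections 4 and 5, $M$ is closed. Until then one may take an open regular neighborhood of a finite classifying complex in Euclidean space.

The \emph{suspension} of a $\Gamma$-space $W$ is the bundle $\wh W:=(W\times\wt M)/\Gamma$ over $M$.
Cohomology means sheaf cohomology, with supports that project into compact subsets of $M$. Omitted coefficients are $\Z$.
For a Cantor system $X$, Poincar\'e duality gives
\begin{equation}\label{eq:PD}
H_k(X):=H_k(\Gamma;C(X,\Z))\cong H^{d-k}(\wh X).
\end{equation}

The Baum--Connes conjecture with coefficients holds for $\Gamma$ \cite{Laf}.
Together with \cite[Sections 4 and 6]{Kas} (see also \cite{EM}), this gives two facts, for $X$ a Cantor system or a point.
\begin{enumerate}[(K1)]
\item There is a spectral sequence, natural in $X$, converging to $K_*(C(X)\rtimes_r\Gamma)$. It has $E^2_{p,q}=H_p(X)$ for even $q$ and $E^2_{p,q}=0$ for odd $q$. Its edge map sends $[1_X]\in H_0(X)$ to $[1]_0$.
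\item If $M$ is closed, the $K$-theory of $X$ is $\mathbf K(\wh X,\mathrm{pr})$, where $\mathrm{pr}\colon\wh X\to M$ is the projection.
\end{enumerate}

\subsection{Skeletal maps}
A \emph{coefficient system} is a locally constant sheaf of finitely generated abelian groups. Its pullbacks are denoted by the same letter.
For a map $Y'\to Y$, we write $H^*(Y,Y';\cL)$ for the relative cohomology of the mapping cylinder.
The following notion is modelled on the inclusion of a $d$-skeleton.

\begin{Def}
A map $Y'\to Y$ is \emph{skeletal for} a coefficient system $\cL$ on $Y$ if $H^k(Y,Y';\cL)=0$ for $k\le d$, and $H^{d+1}(Y,Y';\cL)$ is free abelian in case $\cL$ has free stalks.
It is \emph{skeletal} if this holds for all $\cL$.
\end{Def}

\begin{Lem}\label{Lem:comp}
Suppose that $Y''\to Y'$ and $Y'\to Y$ are skeletal for $\cL$. Then so is the composite.
If $\cL$ has free stalks, the map $H^{d+1}(Y,Y';\cL)\to H^{d+1}(Y,Y'';\cL)$ is injective with free cokernel.
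If all maps in $Y\leftarrow\wh W_0\leftarrow\wh W_1\leftarrow\cdots$ are skeletal for $\cL$, then so is $\varprojlim\wh W_j\to Y$.
\end{Lem}
\begin{proof}
The first two claims follow from the exact sequence of the triple.
The last follows from continuity of cohomology, since an increasing union of free groups with free successive quotients is free.
\end{proof}

An equivariant sheaf on $W$ defines a sheaf on $\wh W$.
We call it \emph{induced} if it is a direct sum of sheaves $\bigoplus_{\gamma\in\Gamma}\Z_{\gamma Z}$ with $Z\subset W$ closed.
Here $\Z_Z$ is the constant sheaf on $Z$, extended by zero, and $\Gamma$ permutes the summands.

\begin{Lem}\label{Lem:ind}
Let $\cL$ be a coefficient system on $\wh W$.
\begin{enumerate}[\upshape(1)]
\item Let $\mathcal F=\bigcup_m\mathcal F_m$, where $0=\mathcal F_0\subset\mathcal F_1\subset\cdots$ and each $\mathcal F_m/\mathcal F_{m-1}$ is induced. Then $H^k(\wh W;\mathcal F\otimes\cL)$ vanishes for $k<d$. It is free for $k=d$ if $\cL$ has free stalks.
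\item Let $\pi\colon X\to W$ be an extension with totally disconnected fibres. If $\pi_*\Z/\Z$ is as in {\upshape(1)}, then $\wh X\to\wh W$ is skeletal.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By the long exact sequences and passage to the limit, we may assume $\mathcal F=\bigoplus_\gamma\Z_{\gamma Z}$.
Then $\mathcal F\otimes\cL$ is the direct image with proper supports of $\cL|_{Z\times\wt M}$ under the covering $W\times\wt M\to\wh W$.
Since $\wt M$ is a contractible $d$-manifold, we get
\[H^k(\wh W;\mathcal F\otimes\cL)=H^k_c(Z\times\wt M;\cL)=H^{k-d}(Z;\cL).\]
If the stalks are free, $H^0(Z;\cL)$ embeds in a finite sum of groups $C(Z',\Z)$ with $Z'$ compact metrizable. These groups are free.

(2) The higher direct images of $\pi$ vanish. Hence $H^{k+1}(\wh W,\wh X;\cL)=H^k(\wh W;(\pi_*\Z/\Z)\otimes\cL)$.
\end{proof}

\subsection*{Notation}
\begin{itemize}
\item $\T:=\R/\Z$, and $e$ is the unit of $\Gamma$.
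\item $\Delta(S)$ is the simplicial set whose $p$-simplices are the elements of $S^{p+1}$.
\item Simplicial cochains are normalized, and $\delta$ is the coboundary.
\item $\kappa$ is the cone operator $(\kappa a)(s_0,\dots,s_k):=a(s,s_0,\dots,s_k)$ on $\Delta(S)$, for a fixed $s\in S$. Thus $\delta\kappa a=a$ for each cocycle $a$ of positive degree.
\end{itemize}

\section{Construction from the Gromov boundary}
We first replace a minimal space by a Cantor system, by cutting it along hypersurfaces in general position.

\begin{Lem}\label{Lem:cut}
Let $W$ be an infinite minimal $\Gamma$-space in which the set $D$ of points with nontrivial stabilizer is countable.
Then $W$ has an irreducible Cantor extension $\pi\colon X\to W$ which is one-to-one over $D$, and for which $\wh X\to\wh W$ is skeletal.
\end{Lem}
\begin{proof}
Put $J:=\mathbb N\times\Gamma$.
For $(f_i)_i\in C(W,\R)^{\mathbb N}$ and $j=(i,\gamma)\in J$, write $f_j:=f_i\circ\gamma^{-1}$.
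For a finite set $F\subset J$ and $\sigma\in\{\pm1\}^F$, put
\[A_\sigma:=\bigcap_{j\in F}\{\sigma_jf_j\ge0\},\qquad A_\sigma^+:=\bigcap_{j\in F}\{\sigma_jf_j>0\}.\]
For $\epsilon>0$, consider the condition that $A_\sigma$ lies in the open $\epsilon$-neighborhood of $A_\sigma^+$. It is open by compactness.

To see that it is dense, let $\eta>0$ and put $O:=\bigcap_{j\in F}\{\sigma_jf_j>-\eta\}$.
Nonempty open subsets of $W$ are uncountable. So $O$ has a finite $\epsilon$-dense subset $\{w_l\}$ whose points lie outside $D$ and in distinct orbits.
Choose $0<\eta'<\eta$ with $\sigma_jf_j(w_l)>-\eta'$ for all $j\in F$ and all $l$.
Add to each $f_i$ a function of norm at most $\eta'$ which takes the value $\sigma_{(i,\gamma)}\eta'$ at $\gamma^{-1}w_l$ whenever $(i,\gamma)\in F$.
After this change we have $\{w_l\}\subset A_\sigma^+$ and $A_\sigma\subset O$, which proves density.

By Baire's theorem, we can thus choose $(f_i)_i$ so that each $A_\sigma$ is the closure of $A_\sigma^+$, no $f_i$ vanishes at a point of $D$, and $\{f_i\}$ is dense in $C(W,\R)$. Set
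\[X:=\{(w,a)\in W\times\{\pm1\}^J: a_jf_j(w)\ge0\text{ for all }j\}.\]
The projection $\pi\colon X\to W$ is one-to-one over $D$.
The projection to $\{\pm1\}^J$ is injective, so the cylinder sets form a base of $X$.
If the cylinder of $\sigma$ is nonempty, then $A^+_\sigma$ is nonempty and the cylinder contains $\pi^{-1}(A_\sigma^+)$.
Hence $\pi$ is irreducible, and $X$ is a minimal Cantor system.

Let $e_F$ be the indicator function of $\{a_j=1\text{ for all }j\in F\}$, and let $Z_F$ be the common zero set of the $f_j$, $j\in F$.
The fibre over $w$ is the full product of copies of $\{\pm1\}$ indexed by $\{j:f_j(w)=0\}$.
So the $e_F$ with $w\in Z_F$ form a basis of the stalk of $\pi_*\Z$ at $w$. For $w\notin Z_F$, the germ of $e_F$ is zero or is that of $e_{F'}$ for some $F'\subsetneq F$.
Filtering $\pi_*\Z/\Z$ by $|F|$ therefore gives the quotients $\bigoplus_{|F|=m}\Z_{Z_F}$, $m\ge1$.
Since $\Gamma$ is torsion-free, it acts freely on the nonempty finite subsets of $J$, and these quotients are induced.
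Apply Lemma \ref{Lem:ind}.
\end{proof}

The map $\wh{\partial\Gamma}\to M$ is not skeletal, because of the Euler class \cite{EM}.
This defect disappears when one orbit of axes is pinched.

\begin{Lem}\label{Lem:pinch}
There is an infinite amenable extremely proximal $\Gamma$-space $W$ such that $\wh W\to M$ is skeletal and the following hold.
\begin{enumerate}[\upshape(a)]
\item The set $D$ of points with nontrivial stabilizer is countable.
\item Each $p\in D$ has a cyclic stabilizer $\langle g\rangle$, and the fixed point set of $g$ is $\{p,q\}$, where possibly $q=p$. The group $\langle g\rangle$ acts freely, properly and cocompactly on $W\setminus\{p,q\}$. For a suitable generator $g$, we have $g^n\to p$ and $g^{-n}\to q$ uniformly on compact subsets of $W\setminus\{p,q\}$.
\item Infinitely many orbits in $D$ consist of \emph{loxodromic} points, that is, points with $q\ne p$.
\end{enumerate}
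\end{Lem}
\begin{proof}
Let $\langle h\rangle$ be a maximal cyclic subgroup.
Take a Rips complex $R$ in which $e$ and $h$ span an edge, and for which $\overline R=R\cup\partial\Gamma$ is compact, metrizable and contractible \cite{BM}.
The union $\ell$ of the edges $[\gamma,\gamma h]$ is a disjoint union of lines indexed by $\Gamma/\langle h\rangle$.
Their closures are arcs with endpoints $\gamma h^{\pm\infty}$.
These arcs are disjoint, since the stabilizer of $h^{\pm\infty}$ is $\langle h\rangle$ and $h$ is not conjugate to $h^{-1}$.
Their diameters tend to zero, since the lines are uniform quasi-geodesics and only finitely many meet a given ball.

Collapsing each arc in $Z:=\ell\cup\partial\Gamma$ to a point therefore gives a $\Gamma$-space $W$.
It is the quotient of $\partial\Gamma$ by the identifications $\gamma h^{+\infty}\sim\gamma h^{-\infty}$, so it is extremely proximal.
It is amenable, because a finite-to-one Hausdorff quotient of an amenable $\Gamma$-space is amenable \cite[Lemma 4.2]{Su2}.

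For $g\neq e$, the pair $\{g^{\pm\infty}\}$ is saturated. It is collapsed only if $g$ lies in a conjugate of $\langle h\rangle$.
So (a) and (b) follow from the north--south dynamics on $\partial\Gamma$.
Item (c) holds since $\Gamma$ has infinitely many conjugacy classes of maximal cyclic subgroups.

By the Vietoris--Begle theorem, $\wh Z\to\wh W$ and $\wh{\overline R}\to M$ induce isomorphisms in cohomology.
The complement of $\wh Z$ in $\wh{\overline R}$ is a bundle over $(R\setminus\ell)/\Gamma$ with fibre $\wt M$. Hence
\[H^k(M,\wh W;\cL)\cong H^{k-d}(R/\Gamma,\ell/\Gamma;\cL).\]
On the right we have a connected finite complex and a nonempty subcomplex.
So the group is finitely generated, and it vanishes for $k\le d$.
If $\cL$ has free stalks, the vanishing for all $\cL/m\cL$ shows that it is torsion-free for $k=d+1$.
\end{proof}

In the rest of this section, $W$ and $D$ are those of Lemma \ref{Lem:pinch}.

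\begin{Lem}\label{Lem:split}
Let $X\to W$ be an irreducible Cantor extension. Suppose that $p\in D$ has a single preimage in $X$, again denoted by $p$.
There is an irreducible Cantor extension $X'\to X$, one-to-one off $\Gamma p$ and with trivial stabilizers over $\Gamma p$, of either of the following types.
\begin{enumerate}[\upshape(1)]
\item The map $\wh X'\to\wh X$ is skeletal, $H_k(X')=H_k(X)$ for $k\ge1$, and $H_0(X')=H_0(X)\oplus\Z$.
\item For $p$ loxodromic and any given $z\in H_0(X)$, we have $H_k(X')=H_k(X)$ for $k\ge2$ and an exact sequence
\[0\to H_1(X)\to H_1(X')\to\Z\xrightarrow{\ z\ }H_0(X)\to H_0(X')\to\Z^3\to0.\]
\end{enumerate}
\end{Lem}
\begin{proof}
Let $\Lambda=\langle g\rangle$ and $q$ be as in Lemma \ref{Lem:pinch}(b).
The action of $\Lambda$ on the preimage of $W\setminus\{p,q\}$ has a compact open fundamental domain $\Omega$. We have $g^n\Omega\to p$ in $X$ as $n\to+\infty$.

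In case (2) we need a clopen set $\emptyset\ne U\subsetneq\Omega$ of class $z$.
The system $X$ is extremely proximal, so the classes of the nonempty proper clopen sets are closed under addition.
They are also closed under negation. Indeed, given $B$, choose a nonempty clopen set $O$ disjoint from $B$ with $O\sqcup B\neq X$, and choose $\gamma$ with $\gamma(O\sqcup B)\subsetneq O$. Then $O\setminus\gamma(O\sqcup B)$ has class $-[B]$.
Hence $z$ is the class of such a set, and we move this set into a proper clopen subset of $\Omega$.

Let $(\Sigma,T)$ be an irrational rotation of the circle, cut along one orbit. It is a minimal free Cantor $\Z$-system.
Recording jumps identifies $C(\Sigma,\Z)/\Z$ with the augmentation ideal of $\Z[T^{\pm1}]$, which is a free module of rank one.
Put $Z:=\Sigma$ in case (1) and $Z:=\Sigma\times\{0,1\}$ in case (2), with $g$ acting by $T$.
Fix $s\in\Sigma$. For $x\in\Omega$ and $n\in\Z$, set
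\[\phi(g^nx):=T^ns\ \text{ in case (1)},\qquad\phi(g^nx):=(T^ns,1_U(x))\ \text{ in case (2)}.\]
The map $\phi$ is $\Lambda$-equivariant, and it is defined and locally constant on a punctured neighborhood of $p$.
Each punctured neighborhood has dense image. So $f\in C(Z,\Z)$ is determined by the germ of $f\circ\phi$ at $p$.

Let $\mathcal R$ be the ring of functions $X\setminus\Gamma p\to\Z$ which are constant near each point outside $\Gamma p$, and which have the form $f\circ\phi\circ\gamma^{-1}$ near each $\gamma p$.
By compactness, such a function has only finitely many nonconstant germs.
Hence $\mathcal R=C(X',\Z)$ for a totally disconnected extension $X'$ of $X$, and taking germs gives
\[0\to C(X,\Z)\to C(X',\Z)\to\operatorname{Ind}_\Lambda^\Gamma\bigl(C(Z,\Z)/\Z\bigr)\to0.\]
The fibre over $p$ is $Z$, and the fibres off $\Gamma p$ are points.
A nonzero idempotent of $\mathcal R$ dominates a nonzero idempotent of $C(X,\Z)$, so the extension is irreducible.

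In case (1), $C(Z,\Z)/\Z\cong\Z[\Lambda]$. The claims follow from Lemma \ref{Lem:ind} and the homology sequence.

In case (2), $C(Z,\Z)/\Z\cong\Z\oplus\Z[\Lambda]^2$, where the invariant summand is generated by $1_{\Sigma\times\{1\}}$.
By Shapiro's lemma, the induced module has $H_0=\Z^3$, $H_1=\Z$ and no higher homology.
Since $q\ne p$, the invariant generator lifts to $1_V\in\mathcal R$, where $V:=\bigcup_{n\ge0}g^nU$.
As $1_V-1_{gV}=1_U$, the connecting map sends a generator of $H_1$ to $z$.
\end{proof}

\begin{Cor}\label{Cor:start}
There is an amenable minimal free Cantor system $X$ such that $\wh X\to M$ is skeletal.
\end{Cor}
\begin{proof}
Apply Lemma \ref{Lem:cut} to $W$. Then apply Lemma \ref{Lem:split}(1) to each orbit in $D$ in turn, and pass to the limit by Lemma \ref{Lem:comp}.
\end{proof}

\begin{Thm}\label{Thm:hyp}
Let $G$ be a countable abelian group, $u\in G$ and $0\le r\le\infty$.
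There is an amenable minimal free Cantor $\Gamma$-system $X$ with $(H_0(X),[1_X])\cong(G,u)$, such that $H_k(\Gamma)\to H_k(X)$ is bijective for $k\ge2$ and injective with cokernel $\Z^{\oplus r}$ for $k=1$.
Its $K$-theory is
\[\bigl(G\oplus\wt K_0(\Gamma),\ u\oplus0,\ K_1(\Cr(\Gamma))\oplus\Z^{\oplus r}\bigr).\]
\end{Thm}
\begin{proof}
Let $X_0\to W$ be given by Lemma \ref{Lem:cut}. Then $\wh X_0\to M$ is skeletal.
By \eqref{eq:PD}, $H_k(X_0)=H_k(\Gamma)$ for $k\ge1$, and $H_0(X_0)$ is free with $[1_{X_0}]$ as a basis element.
Choose $\varphi_0\colon H_0(X_0)\to G$ sending this element to $u$.

We construct extensions $X_{j+1}\to X_j$ and compatible maps $\varphi_j\colon H_0(X_j)\to G$ with free kernels.
Each step applies Lemma \ref{Lem:split} to an orbit in $D$ that has not been used before. There are three kinds of step.
\begin{enumerate}[(i)]
\item Use type (1), and send the new generator to any chosen element of $G$.
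\item Given $0\neq y\in\ker\varphi_j$, write $y=mz$ with $z$ a basis element of $\ker\varphi_j$, and use type (2). Then $y$ dies. Since $z$ has infinite order, $H_1$ is unchanged.
\item Use type (2) with $z=0$. This adds a summand $\Z$ to $H_1$.
\end{enumerate}
In (ii) and (iii) we have $H_0(X_{j+1})\cong(H_0(X_j)/\Z z)\oplus\Z^3$, and we extend $\varphi_j$ by zero on $\Z^3$.
In all cases the kernel stays free.

All the groups are countable, and infinitely many loxodromic orbits are available.
So we can schedule the steps in such a way that every orbit in $D$ is used, every element of $G$ is hit, every element of every $\ker\varphi_j$ dies, and (iii) occurs exactly $r$ times.
Then $X:=\varprojlim X_j$ is amenable, minimal and free, and it has the stated homology.

Compare the spectral sequences (K1) of a point and of $X$.
On $E^2$ the comparison map is bijective in the columns $p\ge2$, and injective with cokernel $\Z^{\oplus r}$ in column $1$.
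All differentials start in columns $p\ge2$.
Those ending in column $0$ vanish for a point, because the base point splits off from $K_0(B\Gamma)$. Hence they vanish for $X$.
By induction, the same description holds on every page.

It follows that $K_1(\Cr(\Gamma))$ embeds in $K_1(C(X)\rtimes_r\Gamma)$ with cokernel $\Z^{\oplus r}$.
It also follows that $K_0(C(X)\rtimes_r\Gamma)$ is an extension of $\wt K_0(\Gamma)$ by $G$.
A complement of $\Z[1]_0$ in $K_0(\Cr(\Gamma))$ splits this extension.
\end{proof}

\section{Extensions modelled on Eilenberg--Mac Lane bundles}
From now on $M$ is closed, so $d\ge2$. We need two lemmas.
The first is related to the vanishing of bounded cohomology for amenable actions \cite{Mon}.

\begin{Lem}\label{Lem:van}
If $X$ is an amenable $\Gamma$-space, then $H^k(\Gamma;C(X,\R))=0$ for all $k\ge2$.
\end{Lem}
\begin{proof}
Take a resolution of $\Z$ by finitely generated free $\Z\Gamma$-modules, and a chain map $\iota$ from it to the homogeneous standard resolution.
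Its cochain groups $C^k$ are finite powers of $C(X,\R)$, hence Banach spaces.

By Mineyev's theorem \cite[Theorem 11]{Min}, every cohomology class of $\Gamma$ of degree $k\ge2$ with coefficients in an isometric Banach module is represented by a bounded homogeneous cocycle.
The open mapping theorem gives a constant $C$ such that each cocycle $z\in C^k$ equals $\iota^*c+\delta v$, with $c$ a bounded homogeneous cocycle and $\|c\|_\infty,\|v\|\le C\|z\|$.

Let $\mu\colon X\to\mathrm{Prob}(\Gamma)$ be continuous, and put $\mu_g^x:=g\mu^{g^{-1}x}$. Define
\[(hc)_x(g_0,\dots,g_{k-1}):=\sum_{s\in\Gamma}\mu_{g_0}^x(s)\,c_x(s,g_0,\dots,g_{k-1}).\]
Then $\|hc\|_\infty\le\|c\|_\infty$, and the cocycle identity gives
\[(c-\delta hc)_x(g_0,\dots,g_k)=\sum_{s\in\Gamma}(\mu_{g_0}^x-\mu^x_{g_1})(s)\,c_x(s,g_1,\dots,g_k).\]
In degree $k$, the map $\iota$ involves only finitely many orbits of tuples.
So amenability provides a $\mu$ such that $\|\iota^*(c-\delta hc)\|\le\|c\|_\infty/(2C)$ for all $c$.
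Thus $z=z'+\delta v'$ with $\|z'\|\le\|z\|/2$ and $\|v'\|\le C'\|z\|$, where $C'$ is independent of $z$.
Iterating and summing, we see that $z$ is a coboundary.
\end{proof}

\begin{Lem}\label{Lem:ber}
Let $Y$ be a $\Gamma$-space and $I$ a countable free $\Gamma$-set. Let $U_i\subset Y$, $i\in I$, be clopen sets with $U_{\gamma i}=\gamma U_i$. Put
\[B:=\{(y,t)\in Y\times\T^I:t_i=0\text{ unless }y\in U_i\}.\]
Let $B'$ be the image of a continuous equivariant fibrewise idempotent endomorphism of $B$.
Then the zero section $\wh Y\to\wh B'$ is skeletal for every coefficient system pulled back from $\wh Y$.
\end{Lem}
\begin{proof}
The group $H^*(\wh B',\wh Y;\cL)$ is a direct summand of $H^*(\wh B,\wh Y;\cL)$, so we may assume $B'=B$.
The $q$th direct image of $\Z$ under $B\to Y$ is the $q$th exterior power of $\bigoplus_i\Z_{U_i}$.
For $q\ge1$ it is induced, because $\Gamma$ acts freely on the $q$-element subsets of $I$.
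The rows $q\ge1$ of the Leray spectral sequence compute the relative cohomology, so Lemma \ref{Lem:ind}(1) gives the claim.
\end{proof}

We use the standard simplicial model $\A_n:=|Z^{n-1}(\Delta^\bullet;\T)|$ of $K(\Z,n)$, where $\T$ carries its usual topology. Thus $\A_1=\T$.
The map
\[\delta\colon|C^{n-1}(\Delta^\bullet;\T)|\to\A_{n+1}\]
is a universal principal $\A_n$-bundle (see \cite{RSt}).
For $c\in H^{n+1}(Y)$, let $Y\langle c\rangle\to Y$ be the principal $\A_n$-bundle classified by $c$.

\begin{Prop}\label{Prop:EM}
Let $X$ be an amenable minimal free Cantor system, and let $c\in H^{n+1}(\wh X)$ with $n\ge1$.
Then there is a minimal Cantor extension $X'\to X$ such that $\wh X'\to\wh X$ lifts to a skeletal map $\wh X'\to\wh X\langle c\rangle$.
\end{Prop}
\begin{proof}
By Lemmas \ref{Lem:cut} and \ref{Lem:comp}, it suffices to find a minimal extension with this property, not necessarily totally disconnected.

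We have $H^{n+1}(\wh X)=H^{n+1}(\Gamma;C(X,\Z))$. So $c$ is represented by a continuous equivariant family $(c_x)_{x\in X}$ of integral cocycles on $\Delta(\Gamma)$.
By Lemma \ref{Lem:van}, $c_x=\delta b_x$ for a continuous equivariant family of real $n$-cochains.
Put $\bar b_x:=b_x\bmod\Z$, which is a $\T$-valued cocycle, and
\[W:=\{(x,a):x\in X,\ a\in C^{n-1}(\Delta(\Gamma);\T),\ \delta a=\bar b_x\}.\]
This is an extension of $X$, since $\kappa\bar b_x$ is a solution.

\smallskip
\emph{Step 1: a skeletal map $\wh W\to\wh X\langle c\rangle$.}
Fix an equivariant map $\theta\colon\wt M\to|\Delta(\Gamma)|$.
The family $\bar b$ defines an invariant map $X\times|\Delta(\Gamma)|\to\A_{n+1}$, and through $\theta$ a map $\wh X\to\A_{n+1}$.
This map represents the Bockstein of $\bar b$, which is $c$. We use it to define $\wh X\langle c\rangle$.

Let $W_p$ be the $\Gamma$-space of pairs $(x,a)$, where $a\in C^{n-1}(\Delta(\Gamma)\times\Delta^p;\T)$ and $\delta a$ is the pullback of $\bar b_x$.
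These spaces form a simplicial space $W_\bullet$ with $W_0=W$.
Restricting $a$ to the graph of a $p$-simplex of $\Delta(\Gamma)$ gives an invariant evaluation map
\[|W_\bullet|\times|\Delta(\Gamma)|\to|C^{n-1}(\Delta^\bullet;\T)|\]
which covers the map to $\A_{n+1}$. We obtain maps over $\wh X$:
\[\wh W\to|\wh W_\bullet|\to\wh X\langle c\rangle.\]
For $n=1$ the composite is an isomorphism of circle bundles, and we are done.

Let $n\ge2$. Then $\A_n$ is simply connected, so every coefficient system $\cL$ on $\wh X\langle c\rangle$ comes from $\wh X$.
Over $X\times\wt M$, trivialize both $|\wh W_\bullet|$ and $\wh X\langle c\rangle$ by taking $\kappa\bar b_x$ as the origin.
The second map then becomes, over $(x,m)$, the evaluation at $\theta(m)$:
\[\bigl|\mathrm{Map}\bigl(\Delta(\Gamma),Z^{n-1}(\Delta^\bullet;\T)\bigr)\bigr|\to\A_n.\]
Since $\wt M$ is contractible, this family is homotopic to evaluation at the vertex $e$. The latter is a homotopy equivalence, because $\Delta(\Gamma)$ is simplicially contractible.
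So the second map is a fibre homotopy equivalence locally over $\wh X$, and it induces an isomorphism on $H^*(\,\cdot\,;\cL)$.

For the first map, view $W_p$ as a bundle over $W$ by restriction to a vertex of $\Delta^p$. The degeneracy is a section.
The fibre is the group of $(n-1)$-cocycles of the pair $(\Delta(\Gamma)\times\Delta^p,\Delta(\Gamma)\times\{0\})$.
The relative cochain complex has an equivariant contraction $h$, and $\delta h$ retracts the relative cochains onto the relative cocycles.
The relative cochains form $\T^I$ for a free $\Gamma$-set $I$.
Hence Lemma \ref{Lem:ber} gives $H^q(\wh W_p,\wh W;\cL)=0$ for $q\le d$.
For $p=0$ this group vanishes for all $q$.
The spectral sequence of the simplicial space now yields $H^k(|\wh W_\bullet|,\wh W;\cL)=0$ for $k\le d+1$.
This completes Step 1.

\smallskip
\emph{Step 2: minimality for $n=1$.}
Here $W$ is a principal $\T$-extension of $X$.
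If it is not minimal, a minimal subset has a finite stabilizer in $\T$, say of order $m$. Then $m\bar b$ is the coboundary of a continuous function $X\to\T$.
Such a function lifts to $\R$, so $mb$ differs from an integral cochain by a real coboundary.
We avoid this by changing $b$.

There is a real $1$-cocycle $b'$ which is not a coboundary.
Otherwise, the open mapping theorem would bound the oscillation of every $v\in C(X,\R)$ by a fixed multiple of $\max_s\|sv-v\|$, where $s$ runs over the generators.
But choose a nonempty clopen set $U$ whose translates $\gamma U$, $|\gamma|\le N+1$, are disjoint. The function equal to $N-|\gamma|$ on $\gamma U$ for $|\gamma|\le N$, and to $0$ elsewhere, violates this bound for large $N$.

Now replace $b$ by $b+tb'$ with $t\in\R$.
There are only countably many pairs consisting of an integer $m\ge1$ and an integral $1$-cochain, and each pair excludes at most one value of $t$.
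For every other $t$, the space $W$ is minimal.

\smallskip
\emph{Step 3: minimality for $n\ge2$.}
For a nonempty clopen set $V\subset X$, put $S_x(V):=\{\gamma:\gamma^{-1}x\in V\}$ and
\[W(V):=\{(x,a):a\in C^{n-1}(\Delta(S_x(V));\T),\ \delta a=\bar b_x|_{\Delta(S_x(V))}\}.\]
We topologize $W(V)$ by extending $a$ by zero. Thus $W(X)=W$.

Let $\emptyset\neq V'\subset V$ be clopen.
By minimality there are retractions $S_x(V)\to S_x(V')$ which are equivariant, and whose value at each element is locally constant in $x$.
The associated prism operator $h$ contracts the cochain complex of the pair $(\Delta(S_x(V)),\Delta(S_x(V')))$.
If $(x,a)\in W(V')$ and $a$ is extended by zero, then $\bar b_x-\delta a$ is a relative cocycle. So
\[a\mapsto a+h(\bar b_x-\delta a)\]
is a continuous equivariant section of the restriction map $W(V)\to W(V')$.
The fibres of the restriction map are cosets of the relative cocycles, which $\delta h$ exhibits as a retract of the relative cochains.
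By Lemma \ref{Lem:ber}, \emph{every} continuous equivariant section induces a map of suspensions which is skeletal for the coefficient systems coming from $\wh X$.

We claim that for each nonempty open set $O\subset W(V)$, we can choose $V'$ and a section which maps the whole preimage of some nonempty open subset of $X$ into $O$.
Take $(x_0,a_0)\in O$.
There is a nonempty finite set $F\subset S_{x_0}(V)$ such that $O$ contains all $(x,a)$ with $x$ close to $x_0$ and $a|_{\Delta(F)}$ close to $a_0|_{\Delta(F)}$.
By freeness, $x_0$ has a clopen neighborhood $U$ such that the sets $s^{-1}U$, $s\in F$, are disjoint subsets of $V$ that do not cover $V$.
Let $V'$ be the complement of their union in $V$.
For each $x$, the sets $\gamma F$ with $\gamma^{-1}x\in U$ are then disjoint subsets of $S_x(V)\setminus S_x(V')$.

For $x\in U$, the cochain
\[a^F_x:=a_0|_{\Delta(F)}+\kappa(\bar b_x-\bar b_{x_0})\]
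solves $\delta a=\bar b_x$ on $\Delta(F)$.
Start with any section, and let $(x,a)$ be a value of it with $x\in U$.
Since $n\ge2$, the cochain $k:=\kappa(a|_{\Delta(F)}-a_x^F)$ on $\Delta(F)$ satisfies $\delta k=a|_{\Delta(F)}-a^F_x$.
Define $k$ equivariantly on all the $\Delta(\gamma F)$ with $\gamma^{-1}x\in U$, for arbitrary $x$, and extend it by zero.
Then $\delta k$ vanishes on $\Delta(S_x(V'))$, so $a-\delta k$ is again a section.
For $x\in U$, it equals $a_x^F$ on $\Delta(F)$.
As $a^F_x\to a_0|_{\Delta(F)}$ for $x\to x_0$, the claim follows.

Let $O_1,O_2,\dots$ be a base of $W$.
Using the claim, choose closed invariant sets $W=W^0\supset W^1\supset\cdots$, each a copy of some $W(V)$ embedded in the previous one by a section, with the following property.
If $O_m$ meets $W^{m-1}$, then $O_m$ contains the preimage in $W^m$ of a nonempty open subset of $X$.

The intersection $W^\infty$ is an extension of $X$.
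Each of its orbits projects onto a dense orbit of $X$, and so enters every $O_m$ that meets $W^\infty$.
Thus $W^\infty$ is minimal.
By Step 1 and Lemma \ref{Lem:comp}, the map $\wh W^\infty\to\wh X\langle c\rangle$ is skeletal.
\end{proof}

\section{Determination of the range for manifold groups}
\subsection{The range theorem}
A \emph{tower} is a space obtained from $M$ by passing finitely many times to a connected finite covering or to a principal $\A_n$-bundle.
It has the homotopy type of a connected CW complex with finite skeleta.
For a map from a continuum $P$ to a tower $E$, admissibility is defined as for $M$. It means that $H^1(E',P)=0$ for every lift of $P$ to a connected finite covering $E'$ of $E$.

We shall approximate $P$ by towers, and follow the towers by Cantor systems.
Throughout this subsection, $X$ denotes an amenable minimal free Cantor system.

\begin{Lem}\label{Lem:tower}
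Let $P\to E$ be an admissible map to a tower, and let $c\in H^{n+1}(E,P)$ with $n\ge1$.
Then there are a connected finite covering or a principal $\A_n$-bundle $\wt E\to E$, and an admissible lift $P\to\wt E$, such that $c$ dies in $H^{n+1}(\wt E,P)$.
For $n\ge2$, it can be taken to be a bundle.
\end{Lem}
\begin{proof}
The class $c$ determines an $\A_n$-bundle $\wt E$ and a lift of $P$. It is the image of the generator of $H^{n+1}(E,\wt E)\cong\Z$, so it dies in $H^{n+1}(\wt E,P)$.
For $n\ge2$, the fibre is simply connected. Hence $\pi_1(\wt E)=\pi_1(E)$, and the lift is admissible.

Let $n=1$.
If $c$ dies in some connected finite covering to which $P$ lifts, take that covering instead.
Otherwise $c$ has infinite order in $H^2(E',P)$ for every such covering $E'$.
Indeed, a class of order $m$ is the Bockstein of an element of $H^1(E',P;\Z/m)$, and it dies in the covering defined by that element.

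We show that the lift to the circle bundle $\wt E$ is then admissible.
Let $P$ lift further to a connected finite covering $\wt E'$ of $\wt E$.
Let $E'$ be the covering of $E$ given by the image of $\pi_1(\wt E')$.
Then $\wt E'\to E'$ is an oriented circle bundle, and we have the exact sequence
\[0=H^1(E',P)\to H^1(\wt E',P)\to H^2(E',\wt E')\cong\Z\to H^2(E',P).\]
The space $\wt E'$ is a fibrewise finite covering of $\wt E\times_EE'$. So the last map sends a nonzero multiple of the generator to $c$, and is therefore injective.
Hence $H^1(\wt E',P)=0$.
\end{proof}

\begin{Lem}\label{Lem:follow}
Let $\wh X\to E$ be a skeletal map to a tower. Let $\wt E\to E$ be a connected finite covering or a principal $\A_n$-bundle.
Then there are a minimal Cantor extension $X'\to X$ and a skeletal map $\wh X'\to\wt E$ covering $\wh X\to E$.
In the bundle case, $H^{d+1}(E,\wh X)\to H^{d+1}(\wt E,\wh X')$ is injective with free cokernel.
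\end{Lem}
\begin{proof}
Let $Y\to\wh X$ be the pullback of $\wt E$, and let $\cL$ be a coefficient system on $\wt E$.
The direct images $\mathcal H^q$ of $\cL$ on $E$ are coefficient systems, and $\mathcal H^0$ has free stalks if $\cL$ does.
Consider the Leray spectral sequence
\[H^p(E,\wh X;\mathcal H^q)\Rightarrow H^{p+q}(\wt E,Y;\cL).\]
It vanishes for $p\le d$. So $Y\to\wt E$ is skeletal, and $H^{d+1}(\wt E,Y;\cL)=H^{d+1}(E,\wh X;\mathcal H^0)$.
In the bundle case, Proposition \ref{Prop:EM} and Lemma \ref{Lem:comp} finish the proof.

In the covering case, $\wt M$ is contractible, so $Y=\wh X'$ for a finite equivariant covering $X'\to X$.
The space $Y$ is connected, because $H^0(Y)=H^0(\wt E)$. Thus $X'$ has no nontrivial invariant clopen subset.
For a closed invariant subset of $X'$, the number of its points over $x\in X$ is invariant and upper semicontinuous in $x$, hence constant.
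Such a subset is therefore clopen, and $X'$ is minimal.
\end{proof}

The next lemma removes the error in top degree.

\begin{Lem}\label{Lem:error}
Let $\wh X\to E$ be a skeletal map to a tower. Let $y$ be a basis element of $H^{d+1}(E,\wh X)$ whose image in $H^{d+1}(E)$ is zero.
Then there is a minimal Cantor extension $X'\to X$ such that $\wh X'\to E$ is skeletal and $y$ dies in $H^{d+1}(E,\wh X')$.
\end{Lem}
\begin{proof}
The class $y$ is the image of some $z\in H^d(\wh X)$. Put $Y:=\wh X\langle z\rangle$. Then $z$ dies in $H^d(Y)$, so $y$ dies in $H^{d+1}(E,Y)$.
By Proposition \ref{Prop:EM} and Lemma \ref{Lem:comp}, it suffices to show that $Y\to E$ is skeletal.

Let $\cL$ be a coefficient system on $E$. Regard $L_0:=H^0(E;\cL)$ as a constant subsheaf of $\cL$.
In degrees at most $d$, the only reduced homology of $\A_{d-1}$ is $\Z$ in degree $d-1$.
By the Leray spectral sequence, $H^k(\wh X,Y;\cL)$ therefore vanishes for $k<d$. It equals $H^0(\wh X;\cL)=L_0$ for $k=d$, and $H^1(\wh X;\cL)=H^1(E;\cL)$ for $k=d+1$.
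The sequence of the triple gives $H^k(E,Y;\cL)=0$ for $k<d$, and an exact sequence
\begin{multline*}
0\to H^d(E,Y;\cL)\to L_0\xrightarrow{\ \pm y\cup\ }H^{d+1}(E,\wh X;\cL)\\
\to H^{d+1}(E,Y;\cL)\to H^1(E;\cL).
\end{multline*}
The map $y\cup$ factors as
\[L_0\to H^{d+1}(E,\wh X)\otimes L_0\to H^{d+1}(E,\wh X;L_0)\to H^{d+1}(E,\wh X;\cL).\]
The first arrow is injective since $y$ is a basis element, and the second by the universal coefficient theorem. The third is injective since $H^d(E,\wh X;\cL/L_0)=0$.
Hence $H^d(E,Y;\cL)=0$ for every $\cL$.

Suppose that $\cL$ has free stalks.
The vanishing just proved, applied to all $\cL/m\cL$, shows that $H^{d+1}(E,Y;\cL)$ is torsion-free.
The groups $L_0$ and $H^1(E;\cL)$ are finitely generated. So by the exact sequence, $H^{d+1}(E,Y;\cL)$ has a free subgroup with finitely generated quotient.
A torsion-free group with this property is free.
\end{proof}

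\begin{Thm}\label{Thm:range}
\begin{enumerate}[\upshape(1)]
\item For every minimal Cantor $\Gamma$-system $X$, the suspension $\wh X$ is a $d$-dimensional continuum, and $\mathrm{pr}\colon\wh X\to M$ is admissible. The $K$-theory of $X$ is $\mathbf K(\wh X,\mathrm{pr})$.
\item Let $P$ be a continuum of dimension at most $d$, and let $f\colon P\to M$ be admissible. Then there is an amenable minimal free Cantor $\Gamma$-system $X$ with $K$-theory $\mathbf K(P,f)$ and with $H_k(X)\cong H^{d-k}(P)$ for all $k$.
\end{enumerate}
\end{Thm}
\begin{proof}
(1) Minimality gives connectedness, and (K2) gives the $K$-theory.
A lift of $\wh X$ to the covering of a finite index subgroup $\Gamma'$ comes from an equivariant map $X\to\Gamma/\Gamma'$.
Let $X_0$ be its fibre over the trivial coset. On $H^1$, the lift induces
\[\mathrm{Hom}(\Gamma',\Z)\to H^1(\Gamma';C(X_0,\Z)).\]
A homomorphism in the kernel is the coboundary of a continuous function on $X_0$. It is thus bounded, hence zero.

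(2) We construct a sequence of towers $E_j$ and of amenable minimal free Cantor systems $X_j$, together with maps
\[P\to E_j\leftarrow\wh X_j.\]
The first map is admissible, the second is skeletal, and both commute with the maps $E_{j+1}\to E_j$ and the extensions $X_{j+1}\to X_j$.
We start with $E_0=M$ and with $X_0$ from Corollary \ref{Cor:start}. There are two kinds of step.
\begin{enumerate}[(i)]
\item A given class in $H^k(E_j,P)$, $k\ge2$, can be killed by Lemmas \ref{Lem:tower} and \ref{Lem:follow}.
\item A given nonzero class in $H^{d+1}(E_j,\wh X_j)$ can be killed as follows. It is a multiple of a basis element $y$. Since $H^{d+1}(P)=0$, the image of $y$ in $H^{d+1}(E_j)$ comes from $H^{d+1}(E_j,P)$. Kill it by a step of kind (i) that uses an $\A_d$-bundle. By the last assertion of Lemma \ref{Lem:follow}, $y$ remains a basis element. Now apply Lemma \ref{Lem:error}.
\end{enumerate}
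All these groups are countable, so we can schedule the steps in such a way that every such class eventually dies.
Put $X:=\varprojlim X_j$.

Connectedness and admissibility give $H^k(E_j,P)=0$ for $k\le1$. Hence $\varinjlim H^*(E_j,P)=0$.
The group $\varinjlim H^k(E_j,\wh X_j)$ vanishes for $k\le d$ because the maps are skeletal, and for $k=d+1$ by (ii).
For $k\ge d+2$ it equals $\varinjlim H^k(E_j)=H^k(P)=0$.
We thus obtain isomorphisms
\begin{equation}\label{eq:zig}
H^*(P)\xleftarrow{\ \cong\ }\varinjlim H^*(E_j)\xrightarrow{\ \cong\ }H^*(\wh X).
\end{equation}
By \eqref{eq:PD}, this proves the claim about homology.

All the spaces lie over $M$, so we can form the Thom spaces of the pullbacks of the oriented bundle $TM$.
Let $\mathsf k$ be the Postnikov truncation of the complex $K$-theory spectrum to the degrees $-N,\dots,N$.
It is built from finitely many Eilenberg--Mac Lane spectra.
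So the Thom isomorphism and the five lemma show that \eqref{eq:zig} also holds for the reduced $\mathsf k$-cohomology of the Thom spaces.

The Thom spaces over $M$, $P$ and $\wh X$ are compact and have dimension at most $2d$. For large $N$, we therefore have $\mathsf k^i=K^i$ on them for $i=0,1$.
This gives $K^i(T_P)\cong K^i(T_{\wh X})$, compatibly with the maps from $K^i(T_M)$.
In particular, the pullbacks of $\beta$ correspond to each other. Now apply (K2).
\end{proof}

\subsection{Explicit criteria}\label{ss:expl}
Let $L$ be a countable abelian group, and let $k\ge1$. If $k=1$, assume that $L$ is torsion-free.
Then there is a continuum $Q(L,k)$ of dimension at most $k$ whose only reduced cohomology is $H^k=L$.
For $k\ge2$, dualize a free resolution of $L$ to get an inverse sequence of complexes with cells in dimensions $0$, $k-1$ and $k$. For $k=1$, use bouquets of circles.

Suppose that $f\colon P\to M$ is admissible. Its extension to $P\vee Q(L,k)$ by a constant map is again admissible.
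This operation adds a summand $L$ to $K^{d+k}(T_P)$, and it leaves $f^*\beta$ in the old summand.

\begin{proof}[Proof of Corollary \ref{C}]
(1) Take $X$ from Theorem \ref{Thm:hyp} with $r=0$, and apply Theorem \ref{Thm:range} to $\wh X\vee Q(L,d-1)$.

(2) Sufficiency follows from (1).
Conversely, let $\mathbf K(P,f)$ be the invariant of $A$.
If $d=2$, then $K_1(A)=H^1(P)$ is torsion-free.

By assumption and the UCT, some $\Phi\in KK(C_0(T_P),\mathbb C)$ pairs with $f^*\beta$ to give $1$.
By Poincar\'e duality, the image of $\Phi$ in $KK(C_0(T_M),\mathbb C)$ is the cap product of the Dolbeault class with some $\xi\in K^0(M)$.
Pairing with $\beta$ shows that $\xi$ has rank $\pm1$, so $\xi$ is invertible.
Cap product with $\Phi$, followed by the push-forward to $M$, defines a map $K^*(T_P)\to K_*(M)$.
Its composite with $f^*$ is multiplication by $\xi$, followed by the duality isomorphism $K^*(T_M)\cong K_*(M)$.
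Hence $f^*\colon K_*(\Cr(\Gamma))=K^*(T_M)\to K^*(T_P)$ is split injective, and it preserves the unit.

(3) Here $d\ge3$ and $M$ is spin. The group $K_*(\Cr(\Gamma))$ is the sum of $\Z[1]_0$ and one more copy of $\Z$, in degree $d$.
So sufficiency follows from (1).
Conversely, restriction to a point of $P$ gives a surjection $K^d(T_P)\cong K^0(P)\to\Z$. For even $d$ it annihilates $f^*\beta$, because $\beta$ can be supported away from any given fibre of $T_M$.
\end{proof}

The chain of coverings in the next proof adapts an idea from \cite[Lemmas 4.3 and 4.4]{Su1}.

\begin{proof}[Proof of Corollary \ref{D}]
For $d=2$ we have $K^0(T_P)=\Z\oplus H^2(P)$, with $f^*\beta$ in the second summand. Also $K^1(T_P)=H^1(P)$ is torsion-free, and it contains $H^1(M)=\Z^{2g}$.
Together with Theorem \ref{Thm:hyp}, this proves (2).

\emph{Necessity in} (1).
Suppose that $L=H^1(P)$ has finite rank.
By admissibility, the connected finite coverings to which $P$ lifts have bounded genus. Take one of maximal degree, say $M'$.
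Suppose that $v\in L\setminus H^1(M')$ and $pv\in H^1(M')$ for a prime $p$. Then $pv\bmod p$ defines a connected $p$-fold covering of $M'$ to which $P$ lifts, a contradiction.
So $H^1(M')$ is pure in $L$, and $L$ contains a pure copy of $\Z^{2g}$.

\emph{Sufficiency in} (1).
Put $L:=K_1(A)$.
We first find an exhaustion $L_0\subset L_1\subset\cdots$ of $L$ by finitely generated subgroups, finite index subgroups $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$, and compatible embeddings of $H^1(\Gamma_j)$ in $L_j$ as direct summands.
If $L$ contains a pure $\Z^{2g}$, take $\Gamma_j=\Gamma$ for all $j$.

Otherwise $L$ has infinite rank, and we arrange that $L_j=H^1(\Gamma_j)$, starting from any embedding of $H^1(\Gamma)$.
As $L_j$ is not pure, there are $v\in L\setminus L_j$ and a prime $p$ with $pv\in L_j$.
Let $\Gamma_{j+1}$ be the kernel of $pv\bmod p\colon\Gamma_j\to\Z/p$.
The torsion of $H^1(\Gamma_{j+1})/H^1(\Gamma_j)$ is $\mathrm{Hom}(\Gamma_j/\Gamma_{j+1},\mathbb Q/\Z)$, and the genus increases. So
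\[H^1(\Gamma_{j+1})=(L_j+\Z v)\oplus\Z^m\quad\text{with }m\ge1.\]
Embed this group in $L$ by sending a basis of $\Z^m$ to elements that are independent modulo $L_j$.
A given $y\in L$ of infinite order modulo $L_j$ can be used as one of these elements.
If instead $y$ has finite order greater than $1$ modulo $L_j$, taking $v$ to be a multiple of $y$ lowers that order.
So the $L_j$ can be made to exhaust $L$.

Let $F_j$ be a free group with abelianization $L_j^*:=\mathrm{Hom}(L_j,\Z)$.
Choose a surjection $F_j\to\Gamma_j$ which induces the split surjection $L_j^*\to H_1(\Gamma_j)$.
The commutator subgroup of $F_j$ maps onto that of $\Gamma_j$. Hence $F_j$ maps onto the fibre product $\Gamma_j\times_{H_1(\Gamma_j)}L_j^*$.
So there is a homomorphism $F_{j+1}\to F_j$ compatible with both $\Gamma_{j+1}\subset\Gamma_j$ and $L_j\subset L_{j+1}$.

Realize these homomorphisms by maps of bouquets of circles. Let $P$ be the inverse limit, mapped to $M$ through $F_0\to\Gamma$. Then $H^1(P)=L$.
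Any lift of $P$ to a connected finite covering $M'$ factors through one of the bouquets.
Then $\pi_1(M')\supset\Gamma_j$ for some $j$, and $H^1(M')\to H^1(\Gamma_j)\subset L$ is injective. Thus $P\to M$ is admissible.

Finally, write $K_0(A)=\Z\oplus G$ and apply Theorem \ref{Thm:range} to $P\vee Q(G,2)$.
The resulting crossed product has the same $K$-groups as $A$, so it is Morita equivalent to $A$.
\end{proof}

The proof of Theorem \ref{Thm:range} uses the closedness of $M$ to identify the homology of a system with the ordinary cohomology of its suspension.
We have no substitute for this in general.

\begin{Prob}\label{Prob}
Determine the range for the remaining torsion-free hyperbolic groups.
In particular, for which of them can $\Z^{\oplus r}$ in Theorem \ref{A} be replaced by an arbitrary countable abelian group?
This is impossible for free groups and orientable surface groups, and it is possible for the groups of Theorem \ref{B} with $d\ge3$.
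\end{Prob}

\end{document}
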